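\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\lip}{\operatorname{Lip}_\sigma}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sD}{\mathscr{D}}

\title{A short proof of dissipation for\\ semi-discrete parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the lattice stochastic heat equation
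\[
\d u_t(x)=(\sL u_t)(x)\,\d t+\sigma(u_t(x))\,\d B_t(x),
\]
with nonnegative initial data in $\ell^1(\Z^d)$. Georgiou, Joseph,
Khoshnevisan and Shiu proved that $u_t\to0$ almost surely, uniformly and in
$\ell^2(\Z^d)$, when the noise is weak and the collision probabilities of
the underlying walk decay at least as fast as an integrable power of time.
We deduce their theorem from It\^o's formula, martingale convergence and a
telescoping sum. The argument applies at every noise level, and to every
walk that is not identically zero.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60J60, 60K35; secondary 60H15.

\noindent\emph{Key words and phrases.} Semi-discrete stochastic heat
equation, dissipation, total mass, martingale convergence, Nash inequality.

\section{Introduction}

\subsection*{Model and motivation}
This paper is about the large-time behavior of the interacting It\^o
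diffusions
\begin{equation}\label{SHE}\tag{SHE}
\d u_t(x)=(\sL u_t)(x)\,\d t+\sigma(u_t(x))\,\d B_t(x)
\qquad(t>0,\ x\in\Z^d).
\end{equation}
The $B(x)$ are independent standard Brownian motions on a filtered
probability space that satisfies the usual conditions. The nonrandom
function $\sigma:\R\to\R$ vanishes at $0$ and has Lipschitz constant
$\lip<\infty$, so that
\begin{equation}\label{eq:sigma}
|\sigma(a)|\le\lip|a|\qquad(a\in\R).
\end{equation}
The operator $\sL$ generates a rate-one random walk $X$ on $\Z^d$, started
at $0$, whose jumps have an arbitrary law $q$. That is,
\begin{equation}
\sL=Q-I,\qquad\text{where}\quad (Qf)(x):=\sum_{z\in\Z^d}q(z)f(x+z).
\end{equation}
We write $\|\cdot\|_p$ for the norm of $\ell^p(\Z^d)$. Throughout, the
initial profile is nonrandom and
\begin{equation}\label{eq:init}
u_0\ge0,\qquad \|u_0\|_1<\infty.
\end{equation}

Systems of this kind were constructed by Shiga and Shimizu \cite{SS}, and
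linear $\sigma$ gives the parabolic Anderson model of Carmona and Molchanov
\cite{CM}. The drift flattens the profile, while the noise builds peaks. One
calls the solution \emph{uniformly dissipative} if $\|u_t\|_\infty\to0$ a.s.

Georgiou, Joseph, Khoshnevisan and Shiu \cite{GJKS} studied the moments, the
local behavior and the large-time behavior of \eqref{SHE}. Our subject is
the result that their introduction singles out, namely uniform dissipation
under weak noise \cite[Theorem 2.7]{GJKS}. Its proof occupies Sections 8 and
9 and the Appendix of that paper, and we know of no other. Renewal
inequalities first give polynomial decay of $\E(\|u_t\|_2^2)$, and hence
convergence along integer times. The remaining times are handled by
Kolmogorov's continuity theorem. This calls for decay estimates on moments
of order $k>2$, and for the continuity at $k=2$ of the optimal
Burkholder--Davis--Gundy constants.

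Later work approaches dissipation through the \emph{total mass}
$M_t:=\|u_t\|_1$. Chen, Cranston, Khoshnevisan and Kim \cite{CCKK} treat
centered finite-range walks, point-mass initial data and
$\inf_{a\ne0}|\sigma(a)/a|>0$. Building on Shiga \cite{Shiga}, they prove
that $M_t\to0$ a.s.\ when $d\le2$ or the noise is strong. See Khoshnevisan,
Kim and Mueller \cite{KKM} for the passage from the mass to the supremum on
the real line. For $d\ge3$ and weak noise, however, the mass survives with
positive probability \cite{CCKK}, so the theorem of \cite{GJKS} cannot be
obtained from decay of the mass.

The proof given here rests on the off-diagonal sum
\begin{equation}\label{eq:offdiag}
M_t^2-\|u_t\|_2^2=\sum_{x\ne y}u_t(x)u_t(y).
\end{equation}
Distinct sites are driven by independent Brownian motions, so $\sigma$ does
not appear in the drift of \eqref{eq:offdiag}. That drift is exactly the
Dirichlet energy of $u_t$. Since $M$ is a nonnegative martingale,
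\eqref{eq:offdiag} has bounded paths. This forces it to converge, and forces
the energy to be integrable in time. Finally, a profile with bounded mass
and small energy is small. No decay estimate is needed, either for the
moments of $u$ or for the transition probabilities of $X$.

Each of the tools has a history. The total-mass martingale goes back at
least to Spitzer \cite{Spitzer}, and is used in both \cite{GJKS} and
\cite{CCKK}. The ratio $\|u_t\|_2^2/M_t^2$ is the replica overlap of polymer
theory, and its time integral decides whether the mass survives
\cite{CH02,CSY}. Closest in method are Carmona and Hu \cite{CH06} and
Nagahata and Yoshida \cite{NY}, who prove localization in linear models by
applying stochastic calculus to the overlap or a smoothed version of it.
Obtaining both convergence and integrability of the drift from one
semimartingale decomposition is the idea of Robbins and Siegmund \cite{RS};
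see Mao \cite{Mao} for its use in stochastic stability. Lemma
\ref{lem:Nash} below is a one-dimensional lattice form of Nash's inequality
\cite{Nash}. Our contribution is to combine these tools by means of
\eqref{eq:offdiag}.

\section{Results}

\begin{theorem}[Dissipation]\label{th:main}
Assume \eqref{eq:init} and $q(0)<1$. Then, whatever the value of $\lip$, the
solution to \eqref{SHE} satisfies
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\sup_{x\in\Z^d}|u_t(x)|
=\lim_{t\to\infty}\sum_{x\in\Z^d}|u_t(x)|^2=0\qquad\text{a.s.}
\end{equation}
\end{theorem}

This contains the dissipation theorem of Georgiou et al. To state the
latter, take an independent copy $X'$ of $X$ and put
$\Upsilon(0):=\int_0^\infty\P\{X_t=X_t'\}\,\d t$.

\begin{corollary}[{\cite[Theorem 2.7]{GJKS}}]\label{co:GJKS}
Assume \eqref{eq:init}. If $\lip<[\Upsilon(0)]^{-1/2}$, and
$\P\{X_t=X_t'\}=O(t^{-\alpha})$ as $t\to\infty$ for some $\alpha>1$, then
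\eqref{eq:main} holds.
\end{corollary}

Indeed, $q(0)=1$ would give $\P\{X_t=X'_t\}=1$ for all $t$, which the
hypotheses exclude.

\begin{remark}
The condition $q(0)<1$ cannot be dropped: if $q(0)=1$ and $\sigma\equiv0$,
then $u_t=u_0$ for all $t$. Nor can \eqref{eq:main} be strengthened to
convergence in $\ell^1(\Z^d)$, since mass is conserved when $\sigma\equiv0$.
\end{remark}

\begin{example}
Let $X$ be the simple random walk in dimension $d\ge3$, and let
$\sigma(a)=\lambda a$. Corollary \ref{co:GJKS} covers
$\lambda^2\Upsilon(0)<1$, whereas Theorem \ref{th:main} covers every
$\lambda$. When $\lambda^2\Upsilon(0)>1$ and $u_0\not\equiv0$, the mean of
$\|u_t\|_2^2$ grows exponentially \cite[Proposition 8.6]{GJKS}, and yet
$\|u_t\|_2^2\to0$ a.s.
\end{example}

\emph{Organization of the paper.} Section \ref{sec:prelim} fixes the notion
of solution and recalls two martingale facts. Section \ref{sec:identity}
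computes the drift of \eqref{eq:offdiag}, and Section \ref{sec:proof}
deduces Theorem \ref{th:main}. The proofs use no result of \cite{GJKS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The mild solution}
Let $p_t(x):=\P\{X_t=x\}$. As in \cite{GJKS}, the solution to \eqref{SHE} is
the predictable random field $u$, continuous in $t$, such that
\begin{equation}\label{eq:class}
\sup_{t\le T}\sup_{x\in\Z^d}\E\bigl(|u_t(x)|^2\bigr)<\infty
\qquad\text{for all }T>0
\end{equation}
and
\begin{equation}\label{eq:mild}
u_t(x)=\sum_{y\in\Z^d}p_t(y-x)u_0(y)
+\sum_{y\in\Z^d}\int_0^tp_{t-s}(y-x)\sigma(u_s(y))\,\d B_s(y).
\end{equation}
Its existence and uniqueness are classical \cite{SS}. So is the integrated
form of \eqref{SHE},
\begin{equation}\label{eq:SDE}
u_t(x)=u_0(x)+\int_0^t(\sL u_s)(x)\,\d s+\int_0^t\sigma(u_s(x))\,\d B_s(x),
\end{equation}
whose drift converges absolutely by \eqref{eq:class}. To obtain it from
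\eqref{eq:mild}, substitute
\[
p_{t-s}(y-x)=\mathbf{1}_{\{y=x\}}
+\int_s^t\bigl(\sL[p_{r-s}(y-\cdot)]\bigr)(x)\,\d r
\qquad(0\le s\le t),
\]
and move $\sL$ and the $\d r$-integral to the outside. The stochastic Fubini
theorem \cite[Chapter 4]{DZ} permits this, by \eqref{eq:sigma},
\eqref{eq:class} and $\|p_r\|_2\le1$.

\subsection{Two martingale facts}\label{sec:mart}
The first fact is the construction of the It\^o integral
\cite[Chapter 4]{DZ}. Let $\Lambda_n:=[-n,n]^d\cap\Z^d$. If $H$ is a
predictable field and $\int_0^t\|H_s\|_2^2\,\d s<\infty$ a.s.\ for all $t$,
then the limit
\begin{equation}\label{eq:integral}
\int_0^tH_s\cdot\d B_s:=\lim_{n\to\infty}\sum_{x\in\Lambda_n}
\int_0^tH_s(x)\,\d B_s(x)
\end{equation}
exists in probability, locally uniformly in $t$. It is a continuous local
martingale with quadratic variation $\int_0^t\|H_s\|_2^2\,\d s$. Along a
subsequence, the convergence holds a.s.\ for all $t$ at once.

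The second is a familiar form of the martingale convergence theorem.

\begin{lemma}\label{lem:conv}
Let $N$ be a continuous local martingale with $N_0$ nonrandom. If
$\inf_{t\ge0}N_t>-\infty$ a.s., then $N_t$ converges a.s.\ to a finite limit
as $t\to\infty$.
\end{lemma}

\begin{proof}
For integers $n>|N_0|$, let $T_n$ be the first time that $N$ hits $-n$. Then
$n+N_{t\wedge T_n}$ is a nonnegative local martingale, hence a nonnegative
supermartingale, and so has a finite limit a.s. By hypothesis, almost surely
$T_n=\infty$ for some $n$.
\end{proof}

\section{Preliminaries for the proof of Theorem \ref{th:main}}
\label{sec:identity}

We first check that $u$ is nonnegative and summable at finite times. Both
properties are known \cite{Shiga,GJKS}. One computation gives them together;
it is the usual device of applying It\^o's formula to the squared negative
part, as in \cite{DP}.

\begin{lemma}\label{lem:apriori}
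Almost surely, $u_t(x)\ge0$ for all $t\ge0$ and $x\in\Z^d$. Moreover,
\begin{equation}\label{eq:apriori}
\E\bigl(\|u_t\|_1\bigr)=\|u_0\|_1\quad\text{and}\quad
\E\bigl(\|u_t\|_2^2\bigr)\le\e^{ct}\|u_0\|_2^2\qquad(t\ge0),
\end{equation}
where $c:=1+\lip^2$.
\end{lemma}

\begin{proof}
Let $\phi(a)$ be either $a^2$ or $[\min(a,0)]^2$. Because $\phi'$ is
Lipschitz, It\^o's formula applies to $\phi$
\cite[Chapter VI, Theorem 1.5 and Corollary 1.6]{RY}, with $\phi''=2$ or
$\phi''=2\cdot\mathbf{1}_{(-\infty,0)}$, respectively. Convexity, $\phi\ge0$
and \eqref{eq:sigma} give
\[
\phi'(a)(b-a)\le\phi(b)\quad\text{and}\quad
\tfrac12\phi''(a)\sigma(a)^2\le\lip^2\phi(a)\qquad(a,b\in\R).
\]
Take $a=u_s(x)$ and $b=u_s(x+z)$, and average over $z$ with weights $q(z)$.
By \eqref{eq:SDE}, the drift of $\phi(u_s(x))$ is at most the nonnegative
quantity $(A[\phi(u_s)])(x)$, where $A:=Q+\lip^2I$. Localization and Fatou's
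lemma then show that $h_t(x):=\E\,\phi(u_t(x))$ satisfies
\[
h_t\le h_0+\int_0^tAh_s\,\d s.
\]
The operator $A$ preserves order and has norm $c$ on both
$\ell^\infty(\Z^d)$ and $\ell^1(\Z^d)$. After $n$ iterations of this
inequality the remainder is at most $(ct)^n\sup_{s\le t}\|h_s\|_\infty/n!$,
which tends to zero by \eqref{eq:class}. Thus $h_t\le\e^{tA}h_0$, and
$\|h_t\|_1\le\e^{ct}\|h_0\|_1$.

The first choice of $\phi$ yields the second part of \eqref{eq:apriori}. For
the second choice $h_0=0$, so $u_t(x)\ge0$ a.s., simultaneously for all
$(t,x)$ by continuity. Finally, take expectations in \eqref{eq:mild} and sum
over $x$ to get the first part of \eqref{eq:apriori}.
\end{proof}

Define the Dirichlet energy of $f\in\ell^2(\Z^d)$ by
\begin{equation}\label{eq:D}
\sD(f):=\sum_{x,z\in\Z^d}q(z)\bigl[f(x+z)-f(x)\bigr]^2
=-2\sum_{x\in\Z^d}f(x)(\sL f)(x).
\end{equation}
The second equality follows by expanding the square, and does not require
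$q$ to be symmetric.

\begin{proposition}\label{pr:key}
The processes
\begin{equation}
M_t:=\|u_t\|_1\quad\text{and}\quad
N_t:=\|u_t\|_2^2+\int_0^t\sD(u_s)\,\d s-M_t^2
\end{equation}
are continuous local martingales.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:apriori} and \eqref{eq:sigma}, almost surely $u\ge0$, and
both $\|u_s\|_1$ and $\|\sigma(u_s)\|_2^2$ are locally integrable in $s$.
Sum \eqref{eq:SDE} over $x\in\Lambda_n$ and let $n\to\infty$. The left side
increases to $M_t$. The drift tends to zero by dominated convergence, since
$\|\sL f\|_1\le2\|f\|_1$ and $\sum_x(\sL f)(x)=0$ for $f\in\ell^1(\Z^d)$.
Hence, by \eqref{eq:integral}, a.s.\ for all $t\ge0$,
\[
M_t=M_0+\int_0^t\sigma(u_s)\cdot\d B_s.
\]
So $M$ is a continuous local martingale, and It\^o's formula gives
\begin{equation}\label{eq:M2}
M_t^2=M_0^2+\int_0^t\|\sigma(u_s)\|_2^2\,\d s+2\int_0^tM_s\,\d M_s.
\end{equation}

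At a single site, It\^o's formula reads
\[
\d[u_s(x)^2]=\bigl[2u_s(x)(\sL u_s)(x)+\sigma(u_s(x))^2\bigr]\d s
+2u_s(x)\sigma(u_s(x))\,\d B_s(x).
\]
We may sum this over $x$ in the same way, because
\[
\|u_s\,\sL u_s\|_1\le2M_s^2,\qquad \|u_s\,\sigma(u_s)\|_2\le\lip M_s^2,
\]
and $M$ is locally bounded. In view of \eqref{eq:D}, a.s.\ for all $t\ge0$,
\begin{equation}\label{eq:energy}
\|u_t\|_2^2+\int_0^t\sD(u_s)\,\d s
=\|u_0\|_2^2+\int_0^t\|\sigma(u_s)\|_2^2\,\d s
+2\int_0^tu_s\sigma(u_s)\cdot\d B_s.
\end{equation}
Subtract \eqref{eq:M2} from \eqref{eq:energy}. The $\d s$-integrals on the
right cancel, which leaves a constant and two continuous local martingales.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The hypothesis $q(0)<1$ enters only through the following deterministic
inequality.

\begin{lemma}\label{lem:Nash}
If $z\ne0$ and $q(z)>0$, then
\begin{equation}
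\|f\|_2^6\le\frac{4}{q(z)}\,\|f\|_1^4\,\sD(f)
\qquad\text{for all }f\in\ell^1(\Z^d).
\end{equation}
\end{lemma}

\begin{proof}
For every $x$ we have $f(x+jz)\to0$ as $j\to\infty$. Telescope $f^2$ along
this ray and use the Cauchy--Schwarz inequality:
\[
f(x)^2\le\sum_{y\in\Z^d}|f(y+z)+f(y)|\,|f(y+z)-f(y)|
\le2\|f\|_2\sqrt{\sD(f)/q(z)}.
\]
Therefore
$\|f\|_2^4\le\|f\|_1^2\|f\|_\infty^2\le2\|f\|_1^2\|f\|_2\sqrt{\sD(f)/q(z)}$.
We may assume that $f\not\equiv0$, divide by $\|f\|_2$ and square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $M$ and $N$ be as in Proposition \ref{pr:key}. All of the following
statements hold almost surely.

Since $M\ge0$, Lemma \ref{lem:conv} shows that $M_t$ has a finite limit. In
particular, $M_*:=\sup_{t\ge0}M_t<\infty$. Since $N\ge-M_*^2$, the same
lemma shows that $N_t$ has a finite limit. Hence so does
\[
\|u_t\|_2^2+\int_0^t\sD(u_s)\,\d s=N_t+M_t^2.
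\]
Both terms on the left are nonnegative and the second is nondecreasing. It
follows that $\int_0^\infty\sD(u_s)\,\d s<\infty$, and then that
$\lim_{t\to\infty}\|u_t\|_2$ exists.

Because $q(0)<1$, there is a $z\ne0$ with $q(z)>0$. By Lemma \ref{lem:Nash},
\[
\int_0^\infty\|u_s\|_2^6\,\d s
\le\frac{4M_*^4}{q(z)}\int_0^\infty\sD(u_s)\,\d s<\infty.
\]
The limit of $\|u_t\|_2$ must therefore be zero. Since
$\|u_t\|_\infty\le\|u_t\|_2$, this proves \eqref{eq:main}.
\end{proof}

\end{document}
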